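\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Mean dichotomies for reversible cellular automata and minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every full shift with at least two symbols we construct a reversible cellular automaton that has no mean equicontinuity points and is not mean sensitive, nor even diam-mean sensitive. On minimal subshifts of subquadratic complexity we show that every cellular automaton is mean equicontinuous or mean sensitive, and we give a reversible counterexample of quadratic complexity. This answers a question of de los Santos Ba\~nos and Garc\'ia-Ramos.
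\end{abstract}

\section{Introduction}

Sensitivity and equicontinuity are opposite ways in which a dynamical system can respond to a small perturbation, and under a recurrence assumption one of them must occur. Auslander and Yorke \cite{AY} proved that a minimal system is equicontinuous or sensitive. Akin, Auslander and Berg \cite{AAB} proved that a transitive system is almost equicontinuous or sensitive. Averaging the distance between two orbits over time gives the notions of mean equicontinuity and mean sensitivity, for which both dichotomies remain true \cite{LTY,GR}. Averaging the diameter of the images of an open set gives the diam-mean notions \cite{GR}.

For a cellular automaton (CA) on a full shift no recurrence is needed: K\r{u}rka \cite{Ku} showed that it is almost equicontinuous or sensitive. This is a one-dimensional phenomenon. On $\ZZ^2$ \cite{ST} and on non-abelian free groups \cite{AT} there are non-sensitive CA with no equicontinuity points. De los Santos Ba\~nos and Garc\'ia-Ramos \cite{SG1} discovered that the mean version of K\r{u}rka's dichotomy fails already on $\ZZ$. They built a CA on $18$ symbols that is neither almost mean equicontinuous nor mean sensitive, and later a different CA for the diam-mean notions \cite{SG2}. The example of \cite{SG1} is not reversible, and it does have mean equicontinuity points; this is how mean sensitivity is ruled out there. They asked whether a CA on a minimal subshift can be neither mean equicontinuous nor mean sensitive \cite[Section 4]{SG1}. They also raised the problem of finding natural hypotheses under which a CA is almost mean equicontinuous or mean sensitive \cite[Section 1]{SG3}.

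We give two examples. The first shows that on full shifts the dichotomy fails completely, whatever the alphabet. For every $A$ with $|A|\geq2$ there is a \emph{reversible} CA on $A^\ZZ$ that has \emph{no} mean equicontinuity point and is not even diam-mean sensitive (Theorem \ref{thm:full}). So a single automaton violates both the mean and the diam-mean dichotomy. The second is a reversible CA on a minimal subshift of complexity $O(n^2)$ that is neither mean equicontinuous nor mean sensitive (Theorem \ref{thm:min}), which answers the question of \cite{SG1}. This example is sharp in two ways (Theorem \ref{thm:positive}). On any minimal subshift a CA is \emph{almost} mean equicontinuous or mean sensitive, and if the complexity is $o(n^2)$ along a subsequence then the word ``almost'' can be removed.

Several ingredients come from earlier work. Long chambers that let information through at a low rate are the mechanism of the Pacman CA of \cite{SG1}. Markers go back to \cite{He,BLR}, and Kopra \cite{Ko} used them to build sensitive reversible CA on all infinite transitive sofic shifts. Zones in which arrows point to a single head are a standard way of running a machine inside a CA (see \cite{KO}). The second example is built from Toeplitz sequences \cite{JK}. The step from subquadratic complexity to a relation $T^k=\sigma^\ell$ is an argument of Cyr and Kra \cite{CK2}.

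\section{Definitions and preliminaries}

We write $\NN=\{0,1,2,\dots\}$. For a finite set $A$, the \textbf{full shift} $A^\ZZ$ carries the metric $d(x,y)=2^{-\min\{|i|\,:\,x_i\neq y_i\}}$ and the shift $(\sigma x)_i=x_{i+1}$.

\begin{definition}
A \textbf{subshift} is a non-empty closed set $X\subseteq A^\ZZ$ with $\sigma X=X$. It is \textbf{minimal} if it contains no smaller subshift; in that case all forward and all backward $\sigma$-orbits are dense. Its \textbf{complexity} $p_X(n)$ is the number of words of length $n$ that occur in its points. A \textbf{cellular automaton} on $X$ is a continuous map $T:X\to X$ that commutes with $\sigma$. It is \textbf{reversible} if it is bijective.
\end{definition}

By the Curtis--Hedlund--Lyndon theorem \cite{He}, the CA are the maps given by a local rule: for some radius $r$, the symbol $(Tx)_i$ is a fixed function of $x_{[i-r,i+r]}$. We will use one further published result.

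\begin{theorem}[Cyr--Kra \cite{CK1}]\label{thm:CK}
Let $\eta:\ZZ^2\to A$. If for some $n,k\geq1$ at most $nk/2$ different patterns occur in the $n\times k$ rectangles of $\eta$, then $\eta$ is invariant under a non-zero translation.
\end{theorem}

\subsection{Mean notions and dichotomies on minimal subshifts}

Let $T$ be a CA on $X$. For $x,y\in X$ and a non-empty open set $U\subseteq X$, put
\begin{gather*}
\bar d(x,y)=\limsup_{n\to\infty}\frac1n\sum_{i<n}d(T^ix,T^iy),\\
\Delta(U)=\sup_{x,y\in U}\bar d(x,y),\qquad
\Delta^*(U)=\limsup_{n\to\infty}\frac1n\sum_{i<n}\diam(T^iU).
\end{gather*}
Since $\bar d$ is a pseudometric, the following definitions agree with those of \cite{SG1,SG2}.

\begin{definition}
\begin{enumerate}
\item A \textbf{mean equicontinuity point} is a point that has open neighbourhoods $U$ with $\Delta(U)$ arbitrarily small.
\item $T$ is \textbf{mean equicontinuous} if all points are mean equicontinuity points, and \textbf{almost mean equicontinuous} if these points form a residual set.
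\item $T$ is \textbf{mean sensitive} if $\inf_U\Delta(U)>0$.
\item The \textbf{diam-mean} notions are defined in the same way, with $\Delta^*$ in place of $\Delta$.
\end{enumerate}
\end{definition}

We have $\Delta\leq\Delta^*$. Thus diam-mean equicontinuity points are mean equicontinuity points, and mean sensitivity implies diam-mean sensitivity. A mean sensitive CA has no mean equicontinuity points.

\begin{theorem}\label{thm:positive}
Let $T$ be a CA on a minimal subshift $X$.
\begin{enumerate}
\item $T$ is either almost mean equicontinuous or mean sensitive.
\item If $\liminf_n p_X(n)/n^2=0$, then $T$ is either mean equicontinuous or mean sensitive.
\end{enumerate}
The same holds for the diam-mean notions.
\end{theorem}

\begin{proof}
We only use that $\Delta$ is monotone and satisfies
\[
\Delta(\sigma^{\pm1}U)\leq2\Delta(U),\qquad \Delta(T^{-1}U)\leq\Delta(U).
\]
These properties also hold for $\Delta^*$. Assume that $T$ is not mean sensitive. Let $O_\e$ be the union of the open sets $U$ with $\Delta(U)<\e$. The set of mean equicontinuity points is $\bigcap_{n\geq1}O_{1/n}$.

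(1) Let $V$ be a non-empty open set. By minimality, $X=\bigcup_{|i|\leq k}\sigma^iV$ for some $k$. Choose $U$ with $\Delta(U)<2^{-k}\e$. For some $|i|\leq k$ the set $\sigma^{-i}U$ meets $V$, and $\Delta(\sigma^{-i}U)<\e$. So every $O_\e$ is open and dense.

(2) By minimality $T$ is onto, so there are points $x^t$, $t\in\ZZ$, with $Tx^t=x^{t+1}$. Let $\eta(j,t)=x^t_j$, and let $r$ be a radius for $T$. An $n\times n$ pattern of $\eta$ is determined by a word of $X$ of length at most $(2r+1)n$. Choose $N\geq2r+1$ with $p_X(N)\leq N^2/(8(2r+1)^2)$, and let $n=\lfloor N/(2r+1)\rfloor$. Then $\eta$ has at most $p_X(N)\leq n^2/2$ such patterns. By Theorem \ref{thm:CK}, $T^kx^0=\sigma^\ell x^0$ for some $(k,\ell)\neq(0,0)$ with $k\geq0$. By minimality, $T^k=\sigma^\ell$ on $X$.

If $k=0$ or $\ell=0$, then $X$ is finite or $T$ has finite order, so $T$ is equicontinuous. Otherwise let $F=X\setminus O_\e$, which is closed and, by (1), nowhere dense. Since $T^{-1}O_\e\subseteq O_\e$, we have $TF\subseteq F$, and so $\sigma^\ell F\subseteq F$. Suppose $\ell>0$; the other case is symmetric. The set $F\cup\sigma F\cup\dots\cup\sigma^{\ell-1}F$ is closed, nowhere dense, and mapped into itself by $\sigma$. Hence it is empty, and $O_\e=X$ for every $\e>0$.
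\end{proof}

\section{Example 1: The relay CA}

Fix a finite alphabet $A\supseteq\{0,1\}$. In this section we build a reversible CA on $A^\ZZ$ that has no mean equicontinuity points and is not diam-mean sensitive. The definition has three parts: cells, clocks and counters. After it we describe the dynamics informally, and then prove the result through a sequence of lemmas.

\medskip\noindent\textbf{Cells.}
Let $m=19$ and consider the $256$ words $0^91w1$, $w\in\{0,1\}^8$, of length $m$. They end in $1$ and contain $0^9$ only as a prefix, so two different occurrences of such words never overlap. In particular, writing one of them into a configuration creates no other occurrence.

Choose $172$ of these words and call their occurrences \textbf{markers}. We use them to encode the following labels. A marker has a \textbf{kind}, which is \emph{post}, \emph{left bracket} $\langle$, \emph{right bracket} $\rangle$ or \emph{rail}, and a \textbf{state} in $\FF_2^2$. A rail also has an \textbf{arrow} in $\{+,-\}$, a \textbf{phase} in $\{0,\dots,9\}$ and a \textbf{flag} in $\{0,1\}$. We write $\zero=(0,0)$ and $\one=(1,0)$.

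Let $\Omega$ be the set of configurations with infinitely many posts in both directions. It is dense and shift invariant, and we will first define the automaton on it. Put $D=|A|^{2m}$ and fix a bijection $\nu:A^{2m}\to\{0,\dots,D-1\}$. The \emph{distance} between two disjoint intervals is the number of sites strictly between them.

Let $x\in\Omega$. A \textbf{pair} is an interval carrying a word $\langle w\rangle$, where $w$ contains no marker and $|w|<D$. The \textbf{objects} are the pairs and the markers that belong to no pair. A \textbf{gap} is the interval between two consecutive objects.

We scan each gap from right to left as follows. Start at its right end and skip $D$ sites. Read the word $g\in A^{2m}$ that precedes them, and then the word $w$ of length $\nu(g)$ that precedes $g$. If all this fits in the gap and leaves at least $D$ sites of the gap on the left, declare the interval carrying $wg$ to be a \textbf{slot}, and repeat from its left end. Otherwise stop. The objects and the slots are the \textbf{cells} of $x$. Every cell has length less than $D+2m$, and consecutive cells are at distance less than $3D+2m$.

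To \textbf{open} a slot is to replace $wg$ by $\langle w\rangle$, with the right bracket in state $\zero$ and the left bracket in any state. To \textbf{close} a pair $\langle w\rangle$ is to replace it by $wg$, where $\nu(g)=|w|$. Both operations preserve length. A pair is \textbf{soft} if
\begin{itemize}
\item its right bracket has state $\zero$;
\item the next cell is at distance exactly $D$, and the previous cell at distance at least $D$;
\item after closing it, no marker meets its interval.
\end{itemize}

\begin{lemma}\label{lem:cells}
Consider the following operations on $x\in\Omega$:
\begin{enumerate}
\item[(a)] replacing a marker, other than the right bracket of a pair, by one of the same kind;
\item[(b)] opening a slot;
\item[(c)] closing a soft pair.
\end{enumerate}
None of them changes the intervals occupied by the cells. Operation (b) turns the slot into a soft pair, and (c) turns the soft pair into a slot. Apart from this, slots, soft pairs and non-soft pairs remain what they were.
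\end{lemma}

\begin{proof}
Operation (a) creates no other marker and changes no gap.

For (b), let $G_1wgG_2$ be the word in the gap, so that $|G_1|,|G_2|\geq D$. After the opening, a new marker other than the two brackets would have to lie inside $w$, which is impossible. The brackets form a pair, and no other pair appears or disappears. The scan of $G_2$ finds the same slots as before and stops with exactly $D$ sites left. The scan of $G_1$ is the continuation of the old scan. So the cells occupy the same intervals, and the new pair is soft.

For (c), let $G_1$ and $G_2$ be the words in the gaps on the two sides of the pair. By softness, $|G_1|\geq D$, the scan of $G_2$ stops with exactly $D$ sites left, and $G_1wgG_2$ contains no marker. This word is too long to lie inside a pair, so after the closing it fills a gap. Its scan finds the slots of $G_2$, then $wg$, and then the slots of $G_1$.

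Finally, the softness of a pair $\langle w\rangle$ depends only on the positions of the cells, on $w$, on the right bracket, and on the $m-1$ sites on each side of the pair. When the distance conditions hold, these sites lie in no cell. So softness is not affected by relabelling the left bracket or by operating on another cell.
\end{proof}

The cells between two consecutive posts are finite in number and depend only on the word between those posts. So we may apply these operations to any set of cells at the same time.

\medskip\noindent\textbf{Clocks.}
A \textbf{track} is a maximal run of two or more contiguous rails. We read the arrow of its first rail as $+$ and that of its last rail as $-$, whatever their labels say. With this convention the track splits uniquely into \textbf{zones} whose arrows are of the form $+^a-^b$ with $a,b\geq1$.

Number the rails of such a zone $1,\dots,L+1$, so that $1\leq a\leq L$. Rail $a$ is the \textbf{head} of the zone and rail $L+1$ is its \textbf{end}. The \textbf{clock} of the zone is $(a,\phi,f)$, where $\phi$ is the phase of the head and $f$ is the flag of the end. For each $f\in\{0,1\}$, arrange the values of $(a,\phi)$ in the cycle
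\[
(1,0),\dots,(1,8),\ (2,0),\dots,(2,8),\ \dots,\ (L,0),\dots,(L,8),\ (L,9),(L-1,9),\dots,(1,9).
\]
Now take the value $(L,1,1)$ out of the cycle with $f=1$, and insert it in the other cycle just after $(L,1,0)$. This gives two cycles, of lengths $10L-1$ and $10L+1$.

To \textbf{advance} the clock is to replace it by its successor. When this moves the head to a neighbouring rail, we reverse one arrow (that of one of the rails $2,\dots,L$) and exchange the states and phases of the two rails, before giving the head its new phase. Thus the head carries its state with it. The zones do not change, and neither does the ordered list of the states and phases of the $L-1$ rails other than the head and the end.

\medskip\noindent\textbf{Counters.}
The \textbf{counters} are the heads, the ends, and all the cells that do not belong to a zone. The state of a pair is that of its left bracket, and the state of a slot is a new symbol $\bot$. A slot or soft pair has the five possible states $\FF_2^2\cup\{\bot\}$, where passing from or to $\bot$ means opening or closing. Every other counter has the four possible states $\FF_2^2$. The \textbf{output} of $(o,r)\in\FF_2^2$ is $o$, and the output of $\bot$ is $0$.

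Define permutations of the states by
\[
\alpha(o,r)=(o+r,r),\qquad \beta(o,r)=(o,r+1),
\]
with the following change for five-state counters: $\alpha(\bot)=\bot$, $\beta(0,0)=\bot$ and $\beta(\bot)=(0,1)$. Then $\alpha$ is an involution that fixes $\zero$ and $\one$, and $\beta$ preserves the output. Moreover, $\alpha\beta$ is the single cycle
\begin{equation}\label{eq:cycle}
(0,0)\to[\,\bot\to\,]\,(1,1)\to(1,0)\to(0,1)\to(0,0),
\end{equation}
of length $4$ or $5$.

There is a \textbf{link} from each counter to the nearest counter on its left. The link from the end of a zone to its head is \textbf{active} when $(a,\phi)=(L,9)$. The link that leaves the head is active when $(a,\phi)=(1,9)$. All other links are always active. Note that an active link joins two consecutive cells.

We define $T=T_3T_2T_1$ on $\Omega$, where
\begin{itemize}
\item $T_1$ applies $\beta$ to every counter that receives an active link from a counter with output $1$;
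\item $T_2$ applies $\alpha$ to every counter;
\item $T_3$ advances every clock.
\end{itemize}

Informally, the counters form a relay line that passes bits from right to left. Where there are no markers, the line runs through the slots, which are opened and closed as needed. A bit can cross a zone only inside the head, so an observer in the middle of a long zone rarely sees anything that comes from outside. On the other hand, the period of every clock is coprime to $4$ and $5$. This will prevent the bits from cancelling on their way.

\begin{lemma}\label{lem:rev}
$T$ extends to a reversible CA on $A^\ZZ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cells}, each $T_i$ maps $\Omega$ to itself and preserves the intervals of the cells, the zones, and the set of possible states of each counter. The map $T_1$ changes no output and no clock, so it is undone by the same rule with $\beta^{-1}$ in place of $\beta$. The map $T_2$ is an involution, and $T_3$ is undone by moving the clocks back.

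We check that these maps and their inverses have local rules on $\Omega$. Objects, heads and ends can be recognized in a window of bounded size, and so can the conditions $a=1$ and $a=L$. The flag of an end matters, or changes, only when $a=L$. This settles $T_3^{\pm1}$. It also settles $T_2$, since $\alpha$ fixes $\bot$ and acts on $\FF_2^2$ in the same way for all counters.

The maps $T_1^{\pm1}$ modify a cell only when the next cell has output $1$, and hence is an object. The cell that precedes a given object lies within bounded distance of it and is found by the first step of the scan. If that cell is a pair, its softness can also be decided in a bounded window: we know the distance to the next cell, and the previous cell is at distance at least $D$ exactly when no marker meets the $D$ sites before the pair. So $T_1^{\pm1}$ are local.

Since $\Omega$ is dense, the local rules of $T$ and $T^{-1}$ define two CA on $A^\ZZ$, and these are inverse to each other.
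\end{proof}

We keep the name $T$ for the extension and call it the \textbf{relay CA}.

\begin{lemma}\label{lem:quiet}
$T$ is not diam-mean sensitive.
\end{lemma}

\begin{proof}
Fix $R$ and let $L$ be large. Take a word made of a post, then $L+1$ rails with arrows $+-\dots-$, then another post. Place it so that $[-R,R]$ is covered by the rails $1,\dots,L$, and let $U$ be the resulting cylinder.

In every $y\in U\cap\Omega$ these rails form one zone. By induction on $t$, the labels of the rails $1,\dots,L$ in $T^ty$ do not depend on $y$, except for the state of the head. At most $2R+1$ rails meet $[-R,R]$, and the head spends at most $11$ steps of each period on each of them. Since $U\cap\Omega$ is dense in $U$, we obtain
\[
\Delta^*(U)\leq2^{-R}+\frac{11(2R+1)}{10L-1},
\]
which can be made arbitrarily small.
\end{proof}

The next lemma says that any counter can be controlled from arbitrarily far away.

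\begin{lemma}\label{lem:control}
Suppose that a right half-line of $y\in\Omega$ is filled with contiguous posts. Let $c$ be a counter to the left of this half-line, and let $s\in\{\zero,\one\}$. Then the states of these posts can be chosen so that $c$ is in state $s$ at all sufficiently large times.
\end{lemma}

\begin{proof}
We first show that the first post can be made to output any sequence $(o_t)_{t\in\NN}$. A post in state $(o_t,r_t)$ that receives the bit $\iota_t$ moves to the state given by
\[
r_{t+1}=r_t+\iota_t,\qquad o_{t+1}=o_t+r_{t+1}.
\]
Given $(o_t)$, set $r_0=0$ and solve these equations for $(r_t)$ and $(\iota_t)$. Do the same for the second post, with $(\iota_t)$ as the required output, and so on. This prescribes trajectories for all the posts, and they obey the rule of $T$. So they are the actual trajectories of their initial states. We may therefore regard the output of the first post as a free input.

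Let $c_1,\dots,c_n=c$ be the counters from the half-line to $c$, listed from right to left, and let $\Sigma_k$ be the set of possible states of $c_k$. The link into $c_k$ is active exactly at the times in one residue class modulo $p_k$, where $p_k$ is $1$ or the period of a clock. These times do not depend on the states of the counters. The number $P=p_1\cdots p_n$ is coprime to $10$.

At each step $c_k$ undergoes $\alpha$ or $\alpha\beta$, and the choice depends only on the time and on $c_{k-1}$ (on the input, if $k=1$). Hence each input word of length $P$, fed in from a time divisible by $P$, induces a permutation of $\Sigma_1\times\dots\times\Sigma_k$. The compositions of these permutations form a finite group $\Gamma_k$. We prove by induction that $\Gamma_k$ is transitive.

For $k=1$ we have $p_1=1$, and the input $1^P$ induces $(\alpha\beta)^P$. This is a single cycle by \eqref{eq:cycle}.

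Let $k>1$. If $(c_1,\dots,c_{k-1})$ is in the state $\mathbf q=(\zero,\dots,\zero,\one)$ and the input is $0$, then it stays in that state and $c_{k-1}$ outputs $1$ at all times. So in $P$ steps $c_k$ undergoes a cyclic rearrangement of the product $(\alpha^{p_k}\beta)^{P/p_k}$. Since $p_k$ is odd, this permutation is conjugate to $(\alpha\beta)^{P/p_k}$. It is a single cycle on $\Sigma_k$, because $P/p_k$ is coprime to $|\Sigma_k|\in\{4,5\}$. Thus $\{\mathbf q\}\times\Sigma_k$ lies in one orbit of $\Gamma_k$. Every orbit meets this set, because $\Gamma_{k-1}$ is transitive. So $\Gamma_k$ is transitive.

Consequently, some finite input takes $(c_1,\dots,c_n)$ to $(\zero,\dots,\zero,s)$. If we continue with the input $0$ forever, the counters remain in that state.
\end{proof}

\begin{lemma}\label{lem:nopoint}
$T$ has no mean equicontinuity points.
\end{lemma}

\begin{proof}
Let $x\in A^\ZZ$. We will find $\delta>0$ such that $\Delta(U)\geq\delta$ for every open neighbourhood $U$ of $x$. Let $y^n\in\Omega$ agree with $x$ on $[-n,n]$ and consist of contiguous posts elsewhere. Call a counter \emph{stationary} if it is not a head. A stationary counter occupies the same interval at all times.

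\emph{Case 1: for some $R$, infinitely many $y^n$ have a stationary counter inside $[-R,R]$.} For such an $n>R$, apply Lemma \ref{lem:control} to this counter, once with $s=\zero$ and once with $s=\one$. We obtain two points that agree with $x$ on $[-n,n]$ and whose orbits differ inside $[-R,R]$ at all large times. So $\delta=2^{-R}$ works.

\emph{Case 2: for every $R$ and all large $n$, the point $y^n$ has no stationary counter inside $[-R,R]$.} Then each cell of $y^n$ inside $[-R,R]$ is a rail of a zone, and is not its end. So all these cells belong to one zone. Recall that cells have bounded length and that consecutive cells are at bounded distance. Letting $R\to\infty$, we see that $x$ is a bi-infinite run of contiguous rails in which no arrow $-$ is followed by an arrow $+$.

Number these rails by $\ZZ$, so that rail $0$ contains the origin. For $a,b\geq1$, let $z^{a,b}\in\Omega$ be obtained by keeping the rails $-a,\dots,b$ and filling the rest with posts. The retained rails form one zone, with $L=a+b$. The arrow of rail $0$ is $+$ exactly when the head is on one of the rails $0,\dots,b-1$. This happens during $10b\pm1$ of the $10L\pm1$ steps of each period. The proportion is larger than $4/5$ for $z^{n,9n}$ and smaller than $1/5$ for $z^{9n,n}$. Hence $\bar d(z^{n,9n},z^{9n,n})\geq2^{-m}\cdot3/5$. Both points tend to $x$ as $n\to\infty$, so $\delta=2^{-m}\cdot3/5$ works.
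\end{proof}

\begin{theorem}\label{thm:full}
For every finite alphabet $A$ with $|A|\geq2$ there is a reversible CA on $A^\ZZ$ that has no mean equicontinuity points and is not diam-mean sensitive. In particular, it is not almost mean equicontinuous, not almost diam-mean equicontinuous, and not mean sensitive.
\end{theorem}

\begin{proof}
The relay CA has these properties, by Lemmas \ref{lem:rev}, \ref{lem:quiet} and \ref{lem:nopoint}.
\end{proof}

\section{Example 2: The two-stream CA}

We now turn to minimal subshifts. Write $\bar a=1-a$, and consider the substitutions
\[
\zeta(a)=0\,\bar a\,a\,0\,0\,0,\qquad \xi(a)=0\,0\,0\,a\,\bar a\,0,\qquad \tau(c)=1\,2\,1\,1\,1\,c,
\]
where $a\in\{0,1\}$ and $c\in\{1,2\}$. Let $u,v\in\{0,1\}^\NN$ and $e\in\{1,2\}^\NN$ be the fixed points of $\zeta$, $\xi$ and $\tau$, respectively. For $j,t\in\NN$ define
\[
h(j,t)=\sum_{i<t}u_iv_{i+j}\bmod2,\qquad
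Z(j,t)=\bigl(e_j,\ u_{[t,t+1]},\ v_{[j+t,j+t+2]},\ h(j,t)\bigr).
\]
Put $S_j=e_0+\dots+e_{j-1}$, and define one-sided sequences $\rho^t$ by
\[
\rho^t_j=Z(j,t+S_j)\qquad(j,t\in\NN).
\]
Let $X$ be the set of bi-infinite sequences all of whose finite subwords occur in $\rho^0$. The automaton will send $\rho^t$ to $\rho^{t+1}$.

Informally, two streams $u$ and $v$ flow past the sites. At site $j$ they are out of step by $j$, and the register $h$ flips whenever both show a $1$. In each column these flips cancel on a bounded time scale, but the scale depends on the column and can be arbitrarily long. The delay $S_j$ is there to make the shift minimal.

Let $U_k$ be the set of $n\in\NN$ whose $k$ lowest digits in base $6$ all lie in $\{1,2\}$. Define $V_k$ in the same way with the digits $\{3,4\}$. Both sets have density $3^{-k}$. By induction on $k$, for $0\leq r<6^k$ we have, modulo $2$,
\begin{equation}\label{eq:holes}
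u_{6^kn+r}=u_r+1_{U_k}(r)\,u_n,\qquad v_{6^kn+r}=v_r+1_{V_k}(r)\,v_n.
\end{equation}
Similarly, $e_{6^kn+r}=e_r$ for $r<6^k-1$, while the words $\tau^k(1)$ and $\tau^k(2)$ end in $1$ and $2$, respectively.

\begin{lemma}\label{lem:toeplitz}
For all $J\in\NN$ and $\e>0$ there are $Q=6^K>J+1$ and a union $E\subseteq\NN$ of residue classes modulo $Q$ with the following properties. The set $E$ has density less than $\e$ and is disjoint from $[0,J]$, and
\[
Z(j',t')=Z(j,t)\quad\text{whenever }j\leq J,\ t\notin E,\text{ and }(j',t')\equiv(j,t)\pmod Q.
\]
\end{lemma}

\begin{proof}
Choose $k\geq1$ with $B=6^k>10J$. Modulo $B$, the elements of $U_k$ lie in $[0,2B/5)$ and those of $V_k$ lie in $[B/2,B)$. Let $j\leq J$ and $0\leq r<B$. Then $r\in U_k$ and $r+j\in V_k$ cannot both hold, and $r+j\in V_k$ implies $r+j<B$. So for $j'=j+6aB$ and $i=nB+r$, multiplying the two formulas in \eqref{eq:holes} gives
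\[
u_iv_{i+j'}=\lambda_r+\mu_ru_n+\kappa_rv_{n+6a}\pmod2,
\]
where $\lambda_r,\mu_r,\kappa_r$ depend only on $j$ and $r$.

Each of the words $\zeta(0),\zeta(1),\xi(0),\xi(1)$ contains exactly one $1$. Therefore the sum of $u_iv_{i+j'}$ over a block $6Bq\leq i<6B(q+1)$ equals $\sum_r(\mu_r+\kappa_r)$ modulo $2$, whatever $q$ and $a$ are. It follows that, with $q=\lfloor t/6B\rfloor$, the bit $h(j',t)$ is determined by
\[
j,\qquad t\bmod6B,\qquad q\bmod2,\qquad u_q,\qquad v_{q+a}.
\]

Let $l\geq1$ and $K=k+1+l$. Let $E$ consist of those $t$ for which $\lfloor t/6B\rfloor\in U_l\cup V_l$, or $t+i\in U_K\cup V_K$ for some $0\leq i\leq J+2$. Suppose that $t\notin E$ and $6^l$ divides $a$. By \eqref{eq:holes}, the data above are then determined by $j$ and $t\bmod Q$, and so are the other three components of $Z(j',t)$. As $l\to\infty$, the density of $E$ tends to $0$ and its least element tends to infinity.
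\end{proof}

\begin{lemma}\label{lem:shear}
Let $Q=6^K$ and $t\in\NN$. The set $\{j\in\NN: j\equiv0,\ S_j\equiv t\pmod Q\}$ is infinite and has bounded gaps.
\end{lemma}

\begin{proof}
For $N\geq K$, let $H_N=\{S_j\bmod Q: j<6^N,\ Q\mid j\}$. The words $\tau^N(1)$ and $\tau^N(2)$ differ only in their last symbol, and the sums of their symbols are $s$ and $s+1$ for some $s$. Since $e$ begins with $\tau^N(1)\tau^N(2)\tau^N(1)$,
\[
H_{N+1}\supseteq H_N\cup(H_N+s)\cup(H_N+2s+1).
\]
If $H_{N+1}=H_N$, then $H_N$ is invariant under adding $s$ and $2s+1$, and hence under adding $1$. So these sets grow strictly until $H_N=\ZZ/Q\ZZ$. For such an $N$, the multiples $j$ of $Q$ in any block $[6^Nn,6^N(n+1))$ give a translate of $H_N$ as values of $S_j$, that is, all residues.
\end{proof}

\begin{proposition}\label{prop:aut}
$X$ is a minimal subshift. There are a reversible CA $T$ on $X$ and a point $x^*\in X$ such that $(T^tx^*)_j=Z(j,t+S_j)$ for all $j,t\in\NN$.
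\end{proposition}

\begin{proof}
Fix $t$ and $n$, and apply Lemma \ref{lem:toeplitz} with $J=t+S_n\geq n$. Suppose that $j_0\equiv0$ and $S_{j_0}\equiv t$ modulo $Q$. For $j\leq n$ we have $S_{j_0+j}=S_{j_0}+S_j$, so
\[
\rho^0_{j_0+j}=Z(j_0+j,S_{j_0}+S_j)=Z(j,t+S_j)=\rho^t_j.
\]
By Lemma \ref{lem:shear}, every subword of every $\rho^t$ occurs in $\rho^0$ infinitely often and with bounded gaps. The case $t=0$ shows that $X$ is minimal, that its words are the subwords of $\rho^0$, and that some $x^*\in X$ extends $\rho^0$ to the left.

Now let $n=t+S_j$. To compute $\rho^{t+1}_j=Z(j,n+1)$ from $\rho^t_j=Z(j,n)$, we update the register by adding $u_nv_{j+n}$, and we need the two new symbols $u_{n+2}$ and $v_{j+n+3}$. Both appear in $\rho^t_{j+1}=Z(j+1,n+e_j)$, in places determined by $e_j\in\{1,2\}$. So there is a local rule $F$ with $\rho^{t+1}_j=F(\rho^t_j,\rho^t_{j+1})$ for all $j,t$. It sends subwords of $\rho^0$ to subwords of $\rho^1$, so it defines a CA $T$ on $X$, and the formula for $T^tx^*$ holds. By minimality, $T$ is onto.

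Conversely, let $j\geq1$. To recover $\rho^t_j$ from $\rho^{t+1}_j$ we only need $u_n$ and $v_{j+n}$. Both appear in $\rho^{t+1}_{j-1}=Z(j-1,n+1-e_{j-1})$, in places determined by $e_{j-1}$. So $T$ has a local left inverse, and is injective.
\end{proof}

We call $T$ the \textbf{two-stream CA}.

\begin{lemma}\label{lem:complexity}
$p_X(n)=O(n^2)$.
\end{lemma}

\begin{proof}
Choose $B=6^k$ with $n\leq B<6n$. The subword of $\rho^0$ of length $n$ that starts at $j_0$ is determined by the residues of $j_0$ and $S_{j_0}$ modulo $B$, together with the pattern of $Z$ on the rectangle
\[
[aB,(a+2)B)\times[bB,(b+3)B),\qquad a=\lfloor j_0/B\rfloor,\quad b=\lfloor S_{j_0}/B\rfloor.
\]
It is enough to bound the number of these patterns independently of $k$.

The first three components of the pattern are determined by the twelve symbols of $e_{[a,a+1]}$, $u_{[b,b+3]}$ and $v_{[a+b,a+b+5]}$. The last component is then determined by its values on the initial row. For $0\leq s<2B$, these are
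\[
h(aB+s,bB)=\sum_{i<b}\sum_{r<B}u_{iB+r}v_{(i+a)B+r+s}
=\sum_{i<b}\Phi_s(u_i,v_{i+a},v_{i+a+1},v_{i+a+2}),
\]
where, by \eqref{eq:holes}, the function $\Phi_s:\{0,1\}^4\to\FF_2$ depends only on $k$ and $s$. So the whole row is determined by $16$ bits: for each element of $\{0,1\}^4$, the parity of the number of $i<b$ at which the quadruple takes that value. Thus there are at most $2^{28}$ patterns, and $p_X(n)\leq2^{28}B^2$.
\end{proof}

\begin{lemma}\label{lem:notsens}
$T$ is not diam-mean sensitive.
\end{lemma}

\begin{proof}
Given $R$ and $\e$, take $Q$ and $E$ from Lemma \ref{lem:toeplitz} with $J=2R$. For each residue $b$ modulo $Q$, let $X_b$ be the closure of
\[
\{\sigma^jx^*: j\in\NN,\ j\equiv R,\ S_j\equiv b\pmod Q\}.
\]
By minimality, the finitely many closed sets $\sigma^aX_b$ with $0\leq a<Q$ cover $X$. So some $X_b$ has non-empty interior $W$.

For $j$ as in the definition of $X_b$ and $|i|\leq R$, we have
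\[
(T^n\sigma^jx^*)_i=Z(j+i,n+S_{j+i}),\qquad S_{j+i}\equiv b+S_{R+i}-S_R\pmod Q.
\]
This symbol does not depend on $j$, unless $n+b+S_{R+i}-S_R$ is congruent to an element of $E$. Hence, for $n$ outside a set of density at most $(2R+1)\e$, all points of $T^nW$ agree on $[-R,R]$. So $\Delta^*(W)\leq2^{-R}+(2R+1)\e$, which can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:notme}
$T$ is not mean equicontinuous.
\end{lemma}

\begin{proof}
The sequence $u$ vanishes outside the residues $1,2$ modulo $6$, and $v$ vanishes outside the residues $3,4$. So $h(0,t)=0$ for all $t$. On the other hand, $h(3,2)=u_1v_4=1$. By Lemma \ref{lem:toeplitz}, the set $\{t:h(3,t)=1\}$ has upper density $\delta>0$.

The product $u_iv_{i+6j+1}$ vanishes unless $i=6n+2$, and in that case it equals $u_nv_{n+j}$. Therefore
\[
h(6j+1,t)=h\bigl(j,\lfloor(t+3)/6\rfloor\bigr).
\]
Applying the map $j\mapsto6j+1$ to $0$ and to $3$ a total of $N$ times gives $j=(6^N-1)/5$ and $j'=j+3\cdot6^N$. Thus $h(j,\cdot)$ is identically $0$, while $h(j',\cdot)$ equals $1$ on a set of upper density $\delta$.

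Given $R\geq1$, choose $N$ so that $j\geq R$ and $j+5R+2<6^N/2$. Then $e_{j+i}=e_{j'+i}$ and $v_{j+i}=v_{j'+i}$ for $-R\leq i\leq5R+2$. Hence
\begin{equation}\label{eq:agree}
Z(j+i,t)=Z(j'+i,t)\qquad\text{for }|i|\leq R,\ 0\leq t\leq4R.
\end{equation}
Take $Q$ from Lemma \ref{lem:toeplitz} with $J=j'+4R$. Choose $t,t'\in\NN$ with $t+S_j\equiv t'+S_{j'}\equiv2R$ modulo $Q$, and let $x=\sigma^jT^tx^*$ and $x'=\sigma^{j'}T^{t'}x^*$. For $|i|\leq R$, the differences $S_{j+i}-S_j$ and $S_{j'+i}-S_{j'}$ are equal to the same number $\theta_i\in[-2R,2R]$. By Lemma \ref{lem:toeplitz} and \eqref{eq:agree},
\[
x_i=Z(j+i,2R+\theta_i)=Z(j'+i,2R+\theta_i)=x'_i.
\]
So $d(x,x')<2^{-R}$. Comparing the registers at the origin gives $\bar d(x,x')\geq\delta$. Any accumulation point of these points $x$, as $R\to\infty$, fails to be a mean equicontinuity point.
\end{proof}

\begin{theorem}\label{thm:min}
There are a minimal subshift $X$ with $p_X(n)=O(n^2)$ and a reversible CA on $X$ that is neither mean equicontinuous nor mean sensitive. This CA is almost diam-mean equicontinuous.
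\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:aut} and Lemmas \ref{lem:complexity}, \ref{lem:notsens} and \ref{lem:notme}. The second follows from Lemma \ref{lem:notsens} and Theorem \ref{thm:positive}(1).
\end{proof}

By Theorem \ref{thm:positive}(2), the bound $O(n^2)$ cannot be replaced by $o(n^2)$, even along a subsequence.

The slots of Section 3 use the fact that a marker can be written anywhere in a full shift, and we have not extended them to other subshifts. In view of \cite{Ko}, we close with the following question.

\begin{question}
Does every infinite transitive sofic shift carry a reversible CA that has no mean equicontinuity points and is not mean sensitive?
\end{question}

\end{document}
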